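\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,bm,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{propA}{Proposition A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corE}{Corollary E}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\bi}{{\bm i}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\Juf}{J_{\rm uf}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Cluster polytopes of Schubert varieties via Poisson brackets]
{Cluster Newton--Okounkov polytopes of Schubert varieties via Poisson brackets}
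\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every seed of a unipotent cell determines a Newton--Okounkov body of the corresponding Schubert variety. Fujita and Oya proved that these bodies are rational polytopes, that tropicalized mutations relate them, and that string polytopes and Nakashima--Zelevinsky polytopes occur among them. In this paper, we give a short proof of these results in all types. An elementary argument with a Poisson bracket replaces the compatibility of the dual canonical basis with the cluster structure.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A valuation $v$ on the function field of a polarized variety $(X,\mathcal L)$ gives a convex body $\Delta(X,\mathcal L,v)$, the Newton--Okounkov body, and in good cases a toric degeneration of $X$ \cite{And}. For Schubert varieties, suitable valuations produce the string polytopes \cite{Kav} and the Nakashima--Zelevinsky polytopes \cite{FN}. Fujita--Oya \cite{FO2} placed both in a single family, indexed by the seeds of a cluster algebra. Our aim is to give a simpler proof of their results.

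To state them, let $G$ be a simply-connected semisimple group over $\C$, let $w$ be an element of its Weyl group, and let $\lambda$ be a dominant integral weight. The Schubert variety $X(w)$ carries a line bundle $\mathcal L_\lambda$ and contains the unipotent cell $U_w^-$, whose coordinate ring is an upper cluster algebra. Given a seed $\s$, refine its opposite dominance order to a total order, and let $v_\s$ be the resulting lowest term valuation. We abbreviate $\Delta(X(w),\mathcal L_\lambda,v_\s)$ to $\Delta(\s,\lambda)$. A reduced word $\bi$ for $w$ determines a seed $\s_\bi$, and a second seed $\s_\bi^{\rm mut}$ obtained from it by an explicit mutation sequence (see Section \ref{s:cells}). We prove the following five statements, which carry the same letters in \cite{FO2}.

\begin{propA}
For every seed $\s$, the body $\Delta(\s,\lambda)$ does not depend on the refinement, and $\Delta(\mu_k(\s),\lambda)=\mu_k^T(\Delta(\s,\lambda))$, where $\mu_k^T$ is the tropicalized mutation.
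\end{propA}

\begin{thmB}
The lexicographic order $\prec$, which compares last coordinates first, refines the opposite dominance order of $\s_\bi$. A unimodular matrix carries $\Delta(\s_\bi,\lambda)$ onto the string polytope $\Delta_\bi(\lambda)$.
\end{thmB}

\begin{thmC}
For every seed $\s$, the body $\Delta(\s,\lambda)$ is a rational polytope. When $\mathcal L_\lambda$ is very ample on $X(w)$, the normal toric variety of this polytope is a flat degeneration of $X(w)$.
\end{thmC}

\begin{thmD}
A unimodular matrix carries $\Delta(\s_\bi^{\rm mut},\lambda)$ onto the Nakashima--Zelevinsky polytope $\widetilde\Delta_\bi(\lambda)$.
\end{thmD}

\begin{corE}
For fixed $w$ and $\lambda$, any two of the polytopes $\Delta_\bi(\lambda)$ and $\widetilde\Delta_{\bi'}(\lambda)$ are connected by tropicalized mutations and unimodular transformations.
\end{corE}

The proof in \cite{FO2} has three substantial ingredients.
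\begin{enumerate}
\item[(i)] The theorem of Kashiwara--Kim \cite{KK} and Qin \cite{Qin} that the dual canonical basis is pointed in every seed, with $g$-vectors related by tropicalized mutations.
\item[(ii)] The comparison of highest and lowest term valuations in \cite{FO1}, which uses positivity properties coming from categorification.
\item[(iii)] A computation of exchange matrices along a mutation sequence, combined with the twist automorphism and the Chamber Ansatz.
\end{enumerate}
We use none of them. Both (i) and (ii) are replaced by Theorem \ref{t:main}, a general statement about Poisson subalgebras of upper cluster algebras. It says that if the value semigroup is the set of lattice points of a rational polyhedral cone for one refinement in one seed, then it is independent of the refinement and changes by $\mu_k^T$. The core of its proof is that the bracket of two units of a local ring has no pole. In place of (iii), we write the cluster variables in a triangular array of minors and read off the exchange relations from one $2$-form.

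Besides textbook facts, we quote the existence of the cluster structure (Theorem \ref{t:BFZ}), one determinantal identity \eqref{eq:FZ}, Anderson's degeneration theorem, and two basic results on the parametrizations of crystals (Theorems \ref{t:high} and \ref{t:Lit}). All of these also underlie \cite{FO2}. Crystal and canonical bases enter only through the last two, which involve no seeds.

Let us mention related work. Theta functions \cite{GHKK} give another route to tropical mutation of Newton--Okounkov bodies; see Bossinger--Cheung--Magee--N\'ajera Ch\'avez \cite{BCMN} and Cheung--Magee--Mandel--Muller \cite{CMMM}. That route requires scattering diagrams. The extension of \cite{FO2} to partial flag varieties by Cho--Kim--Kim--Park \cite{CKKP} relies on the dual canonical basis. The idea of comparing adjacent valuations through a common degeneration of complexity one is due to Escobar--Harada and Ilten \cite{EH}. What we add is that a compatible bracket, in the sense of Gekhtman--Shapiro--Vainshtein \cite{GSV}, determines this degeneration. The lattice paths in Section \ref{ss:paths} are a version of the triangulations and reflections of Shen--Weng \cite{SW}. Building a $2$-form from local pieces follows Fock--Goncharov \cite{FG} and Goncharov--Shen \cite{GS}, and mutation sequences of this shape go back to Geiss--Leclerc--Schr\"oer \cite{GLS}.

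Section \ref{s:NO} collects the facts on Newton--Okounkov bodies that we need. Section \ref{s:cluster} proves the general theorem. In Section \ref{s:cells} we compute $\s_\bi^{\rm mut}$ and construct the bracket. The five statements above are deduced in Section \ref{s:polytopes}.

\section{Newton--Okounkov bodies}\label{s:NO}

\subsection{Lowest term valuations}

All total orders on lattices are assumed to be compatible with addition. Given one, let $v(f)$ be the smallest exponent of a nonzero Laurent polynomial $f$. Since $v(ff')=v(f)+v(f')$, the map $v$ extends to rational functions. For a subspace $V$, we write $v(V)$ for $v(V\setminus\{0\})$. Gaussian elimination gives the following.

\begin{lem}\label{l:gauss}
Let $V$ be a finite-dimensional space of Laurent polynomials. Deleting all terms with exponents outside $v(V)$ maps $V$ isomorphically onto the span of the monomials with exponents in $v(V)$. In particular, $|v(V)|=\dim V$.
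\end{lem}

We use two lexicographic orders on $\Z^m$. We write $a>0$ if the first nonzero coordinate of $a$ is positive, and $a\succ0$ if the last one is.

\subsection{The case of Schubert varieties}

Fix opposite Borel subgroups $B,B^-\subset G$ with unipotent radicals $U,U^-$. Put $H=B\cap B^-$ and $\mathfrak h=\operatorname{Lie}H$. Let $P\supset P_+$ be the sets of integral and of dominant integral weights. For $i\in I$, denote by $\alpha_i,h_i,\varpi_i,f_i$ the simple root, the simple coroot, the fundamental weight and the negative Chevalley generator. Set $c_{i,j}=\alpha_j(h_i)$, and write $(\cdot,\cdot)$ for the Killing form and for the form it induces on $\mathfrak h^*$. With $\varphi_i\colon SL_2\to G$ the usual homomorphism, put
\[
y_i(t)=\exp(tf_i)=\varphi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
\overline s_i=\varphi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Multiplying the $\overline s_i$ along a reduced word gives a lift $\overline u$ of each Weyl group element $u$.

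Fix a reduced word $\bi=(i_1,\dots,i_m)$ for $w$, and set $y=y_{i_1}(t_1)\cdots y_{i_m}(t_m)$. The map $(t_1,\dots,t_m)\mapsto yB$ identifies $\C(X(w))$ with $\C(t_1,\dots,t_m)$. Let $V(\lambda)$ be the irreducible module with highest weight vector $v_\lambda$, and let $\tau_\lambda$ be the lowest weight section of $\mathcal L_\lambda$. By the Borel--Weil theorem for Schubert varieties \cite[Corollary 8.1.26]{Kum},
\[
R_\lambda\coloneqq\{\sigma/\tau_\lambda\mid\sigma\in H^0(X(w),\mathcal L_\lambda)\}
=\{\langle\phi,yv_\lambda\rangle\mid\phi\in V(\lambda)^*\}.
\]
We have $1\in R_\lambda$, $R_\lambda R_\mu\subset R_{\lambda+\mu}$, and $\bigcup_\lambda R_\lambda=\C[U^-\cap X(w)]$.

Let $v$ be a lowest term valuation in some coordinate system of $\C(X(w))$. The \emph{Newton--Okounkov body} $\Delta(X(w),\mathcal L_\lambda,v)$ is the slice at height $1$ of the closed cone generated by the semigroup
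\begin{equation}\label{eq:semigroup}
\{(n,a)\mid n\in\Z_{>0},\ a\in v(R_{n\lambda})\}.
\end{equation}
If $\mathcal L_\lambda$ is very ample and this semigroup is finitely generated, then $X(w)$ degenerates flatly to $\operatorname{Proj}$ of its semigroup algebra \cite[Theorem 1]{And}.

Regard the Demazure crystal $\mathcal B_w(\lambda)$ as a subset of $\mathcal B(\infty)$. The string parametrization $\Phi_\bi(b)=(a_1,\dots,a_m)$ is obtained by applying the Kashiwara operators $\tilde e_{i_1},\dots,\tilde e_{i_m}$ to $b$ in this order, each as often as possible; here $a_s$ counts the applications of $\tilde e_{i_s}$. Using $\tilde e^*_{i_m},\dots,\tilde e^*_{i_1}$ instead gives the Kashiwara embedding $\Psi_\bi(b)=(a_1,\dots,a_m)$. The polytopes $\Delta_\bi(\lambda)$ and $\widetilde\Delta_\bi(\lambda)$ are defined like the Newton--Okounkov body, with $\Phi_\bi(\mathcal B_w(n\lambda))$ and $\Psi_\bi(\mathcal B_w(n\lambda))$, respectively, in place of $v(R_{n\lambda})$. These conventions agree with \cite[Sections 2 and 3]{Fuj}.

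\begin{thm}[{\cite[Theorem 4.1 and Remark 4.6]{Kav} and \cite[Theorem 4.1]{FN}}]\label{t:high}
The $<$-largest exponents of the nonzero polynomials in $R_\lambda\subset\C[t_1,\dots,t_m]$ form the set $\Phi_\bi(\mathcal B_w(\lambda))$. Their $\prec$-largest exponents form the set $\Psi_\bi(\mathcal B_w(\lambda))$.
\end{thm}

This reflects the fact that $\partial/\partial t_1$ and $\partial/\partial t_m$ are infinitesimal left and right translations, by $f_{i_1}$ and $f_{i_m}$.

\begin{thm}[{\cite[Section 1]{Lit}; see also \cite[Theorem 3.10]{BZ}}]\label{t:Lit}
The set $\{(\Phi_\bi(b),\lambda)\mid\lambda\in P_+,\ b\in\mathcal B_w(\lambda)\}\subset\Z^m\oplus P$ consists of all lattice points of a rational convex polyhedral cone.
\end{thm}

We call a subset of a lattice \emph{polyhedral} if it has this form. By Gordan's lemma, a polyhedral set is a finitely generated semigroup.

\section{Cluster algebras and Poisson brackets}\label{s:cluster}

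\subsection{Seeds and compatible structures}

A seed $\s=((A_j)_{j\in J},\varepsilon)$ of a field $\mathcal F$ consists of a free generating set over $\C$ and an integer $\Juf\times J$-matrix with skew-symmetrizable principal part. Here $\Juf\subset J$ is the set of unfrozen indices. A \emph{frozen monomial} is a Laurent monomial in the $A_j$ with $j\notin\Juf$. Let $\varepsilon_k\in\Z^J$ be the $k$-th row of $\varepsilon$, and write
\[
A^g=\prod_{j\in J}A_j^{g_j},\qquad \hX_k=A^{\varepsilon_k},\qquad
\partial_k=A_k\frac{\partial}{\partial A_k},\qquad [a]_+=\max\{a,0\}.
\]
The mutation $\mu_k(\s)=((A_j'),\varepsilon')$ keeps $A_j$ for $j\ne k$, negates the $k$-th row and column of $\varepsilon$, and has
\[
A_k'=A_k^{-1}(1+\hX_k)\prod_{j}A_j^{[-\varepsilon_{k,j}]_+},\qquad
\varepsilon'_{j,l}=\varepsilon_{j,l}+[\varepsilon_{j,k}]_+\varepsilon_{k,l}+\varepsilon_{j,k}[-\varepsilon_{k,l}]_+\quad(j,l\neq k).
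\]
The tropicalized mutation $g'=\mu_k^T(g)$ is given by $g_k'=-g_k$ and $g_j'=g_j+[-\varepsilon_{k,j}]_+g_k+\varepsilon_{k,j}[g_k]_+$ for $j\ne k$. Substitution gives
\begin{gather}
\hX_k'=\hX_k^{-1},\qquad
\hX_j'=\hX_j\hX_k^{[\varepsilon_{j,k}]_+}(1+\hX_k)^{-\varepsilon_{j,k}}\quad(j\ne k),\label{eq:X}\\
A^g(1+\hX_k)^{[-g_k]_+}=(A')^{\mu_k^T(g)}(1+\hX_k')^{[g_k]_+}.\label{eq:u}
\end{gather}
A total order on $\Z^J$ refines the opposite dominance order exactly when every $\varepsilon_k$ is positive. We then say that it is \emph{adapted} to $\s$, and write $v_\s$ for its lowest term valuation in the variables $A_j$.

Fix real numbers $d_k>0$ for $k\in\Juf$. We consider the following compatibility conditions between $\s$ and, respectively, a Poisson bracket on $\mathcal F$, an action of an algebraic torus $T$ on $\mathcal F$, and a rational $2$-form $\Omega$.
\begin{enumerate}
\item[(C1)] $\{A^g,A^h\}=\Lambda(g,h)A^{g+h}$ for a bilinear form $\Lambda$ with $\Lambda(\varepsilon_k,g)=d_kg_k$. The last equality means that $\{\log\hX_k,\cdot\}=d_k\partial_k$.
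\item[(C2)] Each $A_j$ is a weight vector, and $A^g$ is $T$-invariant if and only if $g\in\sum_k\Z\varepsilon_k$.
\item[(C3)] $\Omega$ is a $\C$-linear combination of the forms $d\log A_j\wedge d\log A_l$, and $\Omega(d_k\partial_k,\cdot)=d\log\hX_k$.
\end{enumerate}
The next lemma is well known; see \cite{GSV}.

\begin{lem}\label{l:compatible}
Each of {\rm(C1)--(C3)} is preserved by mutation.
\end{lem}

\begin{proof}
First replace $\varepsilon$ by $\varepsilon'$ and $A_k$ by the monomial $A_k'/(1+\hX_k)$. Then the pair $(\hX_k,\partial_k)$ becomes $(\hX_k^{-1},-\partial_k)$. For $j\neq k$, the pair $(\hX_j,\partial_j)$ becomes
\[
(\hX_j\hX_k^{[\varepsilon_{j,k}]_+},\ \partial_j+[-\varepsilon_{k,j}]_+\partial_k).
\]
This preserves (C2). It also preserves (C1) and (C3), because each of them implies $d_k\varepsilon_{j,k}=-d_j\varepsilon_{k,j}$.

Now $\mu_k(\s)$ is the image of this intermediate seed under the automorphism $A^g\mapsto A^g(1+\hX_k)^{-g_k}$. Under (C1), this automorphism preserves the bracket, since $\{\hX_k,A_j\}=0$ for $j\neq k$. Under (C2), it commutes with $T$. Under (C3), it changes $\Omega$ by a multiple of $d\log(1+\hX_k)\wedge d\log\hX_k=0$.
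\end{proof}

\subsection{Value semigroups of Poisson subalgebras}

\begin{thm}\label{t:main}
Let $\s$ satisfy {\rm(C1)} and {\rm(C2)}. Let $R$ be a subalgebra with fraction field $\mathcal F$ such that
\begin{enumerate}
\item[{\rm(R1)}] for every seed mutation equivalent to $\s$, the elements of $R$ are Laurent polynomials in its variables, and each variable lies in $R$ after multiplication by a frozen monomial;
\item[{\rm(R2)}] $R$ is $T$-stable with finite-dimensional weight spaces;
\item[{\rm(R3)}] $\{R,R\}\subset R$.
\end{enumerate}
Suppose that $S=v_\s(R)$ is polyhedral for one adapted order.
\begin{enumerate}
\item[{\rm(1)}] We have $v_\s(R)=S$ for every order adapted to $\s$.
\item[{\rm(2)}] We have $v_{\mu_k(\s)}(R)=\mu_k^T(S)$ for every order adapted to $\mu_k(\s)$, and this set is polyhedral.
\end{enumerate}
\end{thm}

We prepare the proof by constructing a degeneration of $R$. Let $v$ be the valuation of the given order, and let $\Gamma$ be a finite generating set of $S$. Apply Lemma \ref{l:gauss} to each weight space. For $g\in\Gamma$, we obtain a weight vector
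\[
b_g=A^g+\sum_{h\notin S}c_{g,h}A^h\in R.
\]
Since $v(b_g)\in S$, we have $v(b_g)=g$. Let $K\subset\R^J$ be the convex cone generated by the rows $\varepsilon_k$ and by the differences $h-g$ with $g\in\Gamma$ and $c_{g,h}\neq0$. These finitely many lattice vectors are positive in the given order, so $K$ contains no line.

Let $\eta$ be the primitive generator of an extremal ray of $K$, and put $X=A^\eta$. The monomial $X$ is $T$-invariant, so $\eta=\sum_kn_k\varepsilon_k$ with $n_k\in\Z$ by (C2). The rows $\varepsilon_k$ are linearly independent by (C1). As $\eta$ is positive and extremal, there are just two cases, and we define $u_g$ accordingly:
\begin{enumerate}
\item[(a)] $\eta=\varepsilon_k$ for some $k$; put $u_g=A^g(1+X)^{[-g_k]_+}$.
\item[(b)] Both signs occur among the $n_k$; put $u_g=A^g$.
\end{enumerate}
Choose a linear function $\omega\colon\R^J\to\R$ that vanishes at $\eta$ and is positive on $K\setminus\R\eta$. Taking it generic, we may assume that its kernel in $\Z^J$ is $\Z\eta$. Give $A^g$ the degree $\omega(g)$, and let $\ini(f)$ be the component of lowest degree of a nonzero Laurent polynomial $f$. Let $\overline R$ be the span of all $\ini(f)$ with $f\in R\setminus\{0\}$. It is a subalgebra. It is closed under the bracket, since $\{\ini f,\ini f'\}$ is either $0$ or $\ini\{f,f'\}$.

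In case (a), the Laurent polynomial rings of $\s$ and of $\mu_k(\s)$ are graded subrings of $\C[A_j^{\pm1}\mid j\in J][(1+X)^{-1}]$. Hence $\ini(f)$ is the same in both seeds.

\begin{prop}\label{p:wall}
The elements $u_g$, $g\in S$, form a basis of $\overline R$.
\end{prop}

\begin{proof}
By taking products of the elements $\ini(b_g)$, $g\in\Gamma$, we find for every $g\in S$ an element
\begin{equation}\label{eq:basis}
A^gQ_g(X)\in\overline R,\qquad Q_g\in\C[X],\quad Q_g(0)=1.
\end{equation}
Corresponding weight spaces of $R$ and $\overline R$ have the same dimension, so these elements form a basis by Lemma \ref{l:gauss}. Thus $\overline R$ is finitely generated and $v(\overline R)=S$. The $u_g$ are weight vectors with $v(u_g)=g$, so it remains to prove that $u_g\in\overline R$ for $g\in S$.

\emph{Step 1: $\overline R$ is normal with fraction field $\mathcal F$} (compare \cite{CHV}). Every $A^g$ is a ratio $f/f'$ of elements of $R$, and then $A^g=\ini(f)/\ini(f')$. This gives the fraction field. Let $z\in\mathcal F^\times$ be integral over $\overline R$. Then $z$ is a Laurent polynomial, and some nonzero $a\in\overline R$ satisfies $az^n\in\overline R$ for all $n\geq0$. So $v(a)+nv(z)\in S$ for all $n$, and $v(z)\in S$ because $S$ is polyhedral. By Lemma \ref{l:gauss}, we can subtract an element of $\overline R$ from $z$ so that no exponent of the difference lies in $S$. The difference is still integral, so it is zero.

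By normality, it now suffices to show that $\nu(u_g)\geq0$ for the valuation $\nu$ of each height one prime $\mathfrak p\subset\overline R$.

\emph{Step 2: suppose that $\nu(X-c)\leq0$ for all $c\in\C^\times$.} In case (a) with $g_k<0$, the element $u_g$ is a Laurent monomial of $\mu_k(\s)$ by \eqref{eq:u}. The element \eqref{eq:basis} is a Laurent polynomial in that seed, so $(1+X)^{-g_k}$ divides $Q_g$. Hence, in all cases, \eqref{eq:basis} is a scalar multiple of $u_g$ times a product of factors $X-c$ with $c\ne0$. It follows that $\nu(u_g)\geq\nu(A^gQ_g(X))\geq0$.

\emph{Step 3: suppose that $N\coloneqq\nu(X-c)>0$ for some $c\in\C^\times$.} Put $\ell(h)=\nu(A^h)$ for $h\in\Z^J$. The elements $z_h=A^{Nh}(X-c)^{-\ell(h)}$ are units of $\overline R_{\mathfrak p}$. This local ring is closed under the bracket by the Leibniz rule, so it contains
\[
\frac{\{z_h,z_{h'}\}}{z_hz_{h'}}
=N^2\Lambda(h,h')+\frac{NX}{X-c}\bigl(\ell(h')\Lambda(\eta,h)-\ell(h)\Lambda(\eta,h')\bigr).
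\]
But $X/(X-c)$ has a pole at $\mathfrak p$, so the last factor vanishes for all $h,h'$. Therefore there is $\kappa\in\R$ such that
\[
\nu(A^h)=\kappa\Lambda(\eta,h)=\kappa\sum_{j\in\Juf}n_jd_jh_j\qquad(h\in\Z^J).
\]
In particular, $\nu$ vanishes on frozen monomials. A cluster variable that is homogeneous for $\omega$ lies in $\overline R$ up to a frozen monomial, by (R1). Hence $\nu(A_j)\geq0$ for all $j$, and also $\nu(A_k')\geq0$ in case (a).

In case (b), the inequalities $\kappa n_jd_j\geq0$ force $\kappa=0$, and so $\nu(u_g)=0$. In case (a), we have $\nu(A_j)=0$ for $j\ne k$. Since $u_g$ is a Laurent monomial in these $A_j$ times a nonnegative power of $A_k$ or of $A_k'$, we obtain $\nu(u_g)\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
(1) Suppose that $K$ has an extremal ray of type (b). This ray contains a generator $h-g$ with $c_{g,h}\ne0$. Then $A^h$ occurs in $\ini(b_g)\in\overline R$ although $h\notin S$, contradicting Proposition \ref{p:wall}. Hence $K=\sum_k\R_{\geq0}\varepsilon_k$. Consequently, every adapted order gives $v_\s(b_g)=g$ for $g\in\Gamma$, and so $v_\s(R)\supset S$. Counting in each weight space gives equality.

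(2) By the description of $K$, we may take $\eta=\varepsilon_k$. Order the Laurent monomials of $\mu_k(\s)$ by their $\omega$-degree. Two monomials of equal degree differ by a power of $\hX_k'$, and we break ties by declaring $\hX_k'>1$. By \eqref{eq:X}, $\hX_j'$ has degree $\omega(\varepsilon_j)>0$ for $j\neq k$, so this order is adapted. Its valuation $v'$ satisfies $v'(f)=v'(\ini f)$, and $v'(u_g)=\mu_k^T(g)$ by \eqref{eq:u}. Proposition \ref{p:wall} now gives
\[
v'(R)=v'(\overline R)=\mu_k^T(S).
\]
Let $C$ be the cone spanned by $S$. The bijection $\mu_k^T$ is unimodular on each of the half-spaces $\pm g_k\geq0$. Thus $\mu_k^T(C)$ is a union of two rational polyhedral cones, and its lattice points form the set $v'(R)$. This set is closed under addition, so the union is convex and $v'(R)$ is polyhedral. Finally, Lemma \ref{l:compatible} allows us to apply (1) to $\mu_k(\s)$, which covers all other adapted orders.
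\end{proof}

\section{Cluster structures on unipotent cells}\label{s:cells}

\subsection{The initial seed}

Let $\Delta_{\varpi_j}(x)$ be the coefficient of $v_{\varpi_j}$ in $xv_{\varpi_j}$. The generalized minors are $\Delta_{u\varpi_j,u'\varpi_j}(x)=\Delta_{\varpi_j}(\overline u^{-1}x\overline{u'})$. If $us_i$ is longer than $u$, then \cite[Theorem 1.17]{FZ} states that
\begin{equation}\label{eq:FZ}
\Delta_{u\varpi_i,\varpi_i}\Delta_{us_i\varpi_i,s_i\varpi_i}
-\Delta_{us_i\varpi_i,\varpi_i}\Delta_{u\varpi_i,s_i\varpi_i}
=\prod_{j\ne i}\Delta_{u\varpi_j,\varpi_j}^{-c_{j,i}}.
\end{equation}

Put $w_{\leq a}=s_{i_1}\cdots s_{i_a}$ and $D_j(a)=\Delta_{w_{\leq a}\varpi_j,\varpi_j}(y)$ for $0\le a\le m$. Let $J=\{1,\dots,m\}$. An index $s$ is unfrozen if the letter $i_s$ occurs again later in $\bi$; its next position is then denoted by $s^+$. The seed $\s_\bi$ has the variables $D_{i_s}(s)$, $s\in J$. Each $D_j(a)$ is one of these variables or $1$. The rows of the exchange matrix are given by
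\begin{equation}\label{eq:initial}
\hX_s=\frac{D_i(s^+)}{D_i(s-1)}\prod_{j\neq i}\left(\frac{D_j(s^+)}{D_j(s)}\right)^{c_{j,i}},\qquad i=i_s.
\end{equation}
The seeds mutation equivalent to $\s_\bi$ are called the seeds of $U_w^-=U^-\cap B\overline wB$. This variety is the locus in $U^-\cap X(w)$ where no frozen variable vanishes.

\begin{thm}[{\cite[Theorem 2.10]{BFZ} and \cite[Theorem 3.5]{FG}}]\label{t:BFZ}
All cluster variables are regular on $U_w^-$, and every regular function on $U_w^-$ is a Laurent polynomial in every seed. Up to relabeling, the seeds $\s_\bi$ for different reduced words of $w$ are mutation equivalent.
\end{thm}

The result of \cite{BFZ} concerns the double Bruhat cell $U_w^-\times H$. Setting its frozen variables $\Delta_{\varpi_j}$ equal to $1$ gives the form above.

Define $\s_\bi^{\rm mut}$ by applying the following mutations to $\s_\bi$:
\begin{equation}\label{eq:sequence}
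\text{for $s=m,\dots,1$ in turn, mutate at the unfrozen indices among $s,s^+,(s^+)^+,\dots$ in this order.}
\end{equation}
This is the sequence $\overrightarrow{\boldsymbol\mu_\bi}^\vee$ of \cite{FO2}, written out. From now on, $d_k=(\alpha_{i_k},\alpha_{i_k})$.

\subsection{Lattice paths and mutations}\label{ss:paths}

\begin{prop}\label{p:mut}
The variables of $\s_\bi^{\rm mut}$ form a basis of the group of Laurent monomials in $t_1,\dots,t_m$. The monomials $\hX_k$ of this seed are the ratios $t_s/t_{s^+}$, $s\in\Juf$.
\end{prop}

For the proof, define $H$-valued functions $\gamma_b$ by $\gamma_0=1$ and $\gamma_b=\gamma_{b-1}q_b^{h_{i_b}}$, where $q_b=(t_b\gamma_{b-1}^{\alpha_{i_b}})^{-1}$. Put $z_b=y_{i_1}(t_1)\cdots y_{i_b}(t_b)\gamma_b$. Then
\begin{equation}\label{eq:z}
t_b^{-2}=(\gamma_{b-1}\gamma_b)^{\alpha_{i_b}},\qquad
z_{b-1}^{-1}z_b=\varphi_{i_b}\begin{pmatrix}q_b&0\\1&q_b^{-1}\end{pmatrix}\in U\overline s_{i_b}U.
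\end{equation}
Since $\bi$ is reduced, $z_b\in U\overline{w_{\leq b}}U$. Consider the triangular array
\[
F_j(a,b)=\Delta_{w_{\leq a}\varpi_j,\varpi_j}(z_b),\qquad 0\leq a\leq b\leq m,\quad j\in I.
\]
On the three sides of the triangle, we have
\begin{equation}\label{eq:sides}
F_j(b,b)=1,\qquad F_j(0,b)=\gamma_b^{\varpi_j},\qquad F_j(a,m)=D_j(a)/D_j(m).
\end{equation}
The first two equalities and the recursion for $\gamma_b$ give
\begin{equation}\label{eq:E}
\begin{aligned}
E_s&\coloneqq\Delta_{w_{\leq s}\varpi_{i_s},\varpi_{i_s}}(y_{i_1}(t_1)\cdots y_{i_s}(t_s))=F_{i_s}(0,s)^{-1}\\
&\phantom{:}=t_s\cdot(\text{a Laurent monomial in }t_1,\dots,t_{s-1}).
\end{aligned}
\end{equation}

Give the right step $(a-1,b)\to(a,b)$ the color $i_a$, and the down step $(a,b)\to(a,b-1)$ the color $i_b$. Only steps of color $j$ change $F_j$, because $\varphi_i(SL_2)$ fixes $v_{\varpi_j}$ for $i\neq j$. For $1\leq a<b\le m$, name the corners of a unit square as follows:
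\[
\begin{array}{ccc}
x_0=(a-1,b)&\longrightarrow&x_+=(a,b)\\
\downarrow&&\downarrow\\
x_-=(a-1,b-1)&\longrightarrow&x_1=(a,b-1).
\end{array}
\]
If $i_a=i_b=i$, then
\begin{equation}\label{eq:square}
\frac{F_i(x_+)F_i(x_-)}{F_i(x_0)F_i(x_1)}=1+Y,\qquad
Y\coloneqq\frac{\prod_{j\neq i}F_j(x_0)^{-c_{j,i}}}{F_i(x_0)F_i(x_1)}.
\end{equation}
Indeed, $z_bv_{\varpi_i}=z_{b-1}(q_bv_{\varpi_i}+\overline s_iv_{\varpi_i})$ by \eqref{eq:z}. Substitute this into $F_i(x_+)F_i(x_-)-F_i(x_0)F_i(x_1)$. The terms with $q_b$ cancel, leaving the left side of \eqref{eq:FZ} for $u=w_{\leq a-1}$, evaluated at $z_{b-1}$.

\begin{proof}[Proof of Proposition \ref{p:mut}]
By a \emph{path} we mean a sequence of right and down steps from $(0,m)$ to the diagonal. If $j$ occurs $m_j$ times in $\bi$, then every path has $m_j$ steps of color $j$. We use two moves on paths. A \emph{flip} replaces $x_0\to x_+\to x_1$ by $x_0\to x_-\to x_1$. A \emph{turn} replaces a last step $(s-1,s)\to(s,s)$ by $(s-1,s)\to(s-1,s-1)$.

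\emph{Step 1: an invariant $2$-form.} Attach to each vertex $x$ the $\mathfrak h$-valued $1$-form $p(x)=\sum_jh_j\otimes d\log F_j(x)$. Multiply such forms by the skew-symmetric rule $(h\otimes\theta)\wedge(h'\otimes\theta')=(h,h')\,\theta\wedge\theta'$. For a path, set
\[
\Omega=\frac14\sum_{x\to x'}\pm\,p(x)\wedge p(x'),
\]
with the sign $+$ for right steps and $-$ for down steps. A turn preserves $\Omega$, as $p$ vanishes on the diagonal. A flip subtracts from $4\Omega$ the form
\[
\bigl(p(x_0)+p(x_1)\bigr)\wedge\bigl(p(x_+)+p(x_-)-p(x_0)-p(x_1)\bigr).
\]
If $i_a\neq i_b$, the second factor is zero. If $i_a=i_b=i$, it is $h_i\otimes d\log(1+Y)$ by \eqref{eq:square}, while
\begin{equation}\label{eq:Y}
\alpha_i\bigl(p(x_0)+p(x_1)\bigr)=-2\,d\log Y.
\end{equation}
So the product is again zero, and both moves preserve $\Omega$.

\emph{Step 2: seeds on paths.} For $0<n<m_j$, label the value of $F_j$ after $n$ steps of color $j$ by the position of the $n$-th letter $j$ in $\bi$. The labels run through $\Juf$. The values for $n=0$ and $n=m_j$ are frozen monomials by \eqref{eq:sides}. Say that a seed of $U_w^-$ \emph{lies on} the path if each unfrozen $A_k$ equals the value labeled $k$, up to a frozen monomial. In that case, $\Omega$ has constant coefficients with respect to the forms $d\log A_j$.

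For such a seed, fix $k\in\Juf$ and put $i=i_k$. Let $\chi(x)$ be $1$ if $F_i(x)$ has the label $k$, and $0$ otherwise. The value of $p(x)$ on $d_k\partial_k$ is $\chi(x)d_kh_i$, and $(d_kh_i,\cdot)=2\alpha_i$. Hence
\begin{equation}\label{eq:contract}
\Omega(d_k\partial_k,\cdot)=\frac12\sum_{x\to x'}\pm\,\alpha_i\bigl(\chi(x)p(x')-\chi(x')p(x)\bigr).
\end{equation}
Write $p_a=p(a,m)$ on the horizontal path, and $p_a=p(0,a)$ on the vertical path. In both cases $4\Omega=\sum_{a=1}^mp_{a-1}\wedge p_a$, and $\chi$ is the indicator function of an interval $s\leq a<s^+$ with $i_s=i$. So \eqref{eq:contract} telescopes to
\begin{equation}\label{eq:straight}
\Omega(d_k\partial_k,\cdot)=\tfrac12\,\alpha_i(p_{s^+-1}+p_{s^+}-p_{s-1}-p_s).
\end{equation}
By \eqref{eq:sides}, the seed $\s_\bi$ lies on the horizontal path. There $s=k$, and \eqref{eq:straight} is $d\log$ of \eqref{eq:initial}. Thus $\s_\bi$ satisfies (C3). By Lemma \ref{l:compatible}, so does every seed of $U_w^-$.

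\emph{Step 3: following the mutations.} Let $\s$ lie on a path. A turn, or a flip with $i_a\neq i_b$, changes no labeled value. Consider a flip with $i_a=i_b=i$, and let $k$ be the label of $F_i(x_+)$. Then $\chi$ is supported at $x_+$, so (C3), \eqref{eq:contract} and \eqref{eq:Y} give $\hX_k=Y$. The numerator and denominator of $Y$ involve different colors, so they share no unfrozen variable. Hence, up to a frozen monomial,
\[
A_k'=\frac{F_i(x_0)F_i(x_1)(1+Y)}{F_i(x_+)}=F_i(x_-).
\]
This says that $\mu_k(\s)$ lies on the flipped path.

Let $\pi_s$ be the path that goes right to $(s,m)$ and then down. We pass from $\pi_s$ to $\pi_{s-1}$ by flips at $x_+=(s,b)$ for $b=m,\dots,s+1$, followed by a turn. Each flip with $i_b=i_s$ moves the last right step past one step of its own color. So these flips are the mutations at the unfrozen indices among $s,s^+,(s^+)^+,\dots$, in this order. By \eqref{eq:sequence}, the seed $\s_\bi^{\rm mut}$ lies on the vertical path $\pi_0$.

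The labeled values on $\pi_0$ are the $E_s^{-1}$ with $s\in\Juf$, and the frozen variables are the remaining $E_s$. So the first assertion follows from \eqref{eq:E}. On $\pi_0$, the equalities \eqref{eq:z} and \eqref{eq:sides} give
\begin{equation}\label{eq:dlogt}
d\log t_b=-\tfrac12\,\alpha_{i_b}(p_{b-1}+p_b).
\end{equation}
Thus \eqref{eq:straight} equals $d\log(t_s/t_{s^+})$, which proves the second assertion.
\end{proof}

\begin{ex}
Let $G=SL_3(\C)$ and $\bi=(1,2,1)$. The variables of $\s_\bi$ are $t_1+t_3$, $t_1t_2$, $t_2t_3$, and $\hX_1=t_3/t_1$. The only flip with equal colors is at $(1,3)$. It replaces $t_1+t_3$ by $t_2$, and $\hX_1$ by $t_1/t_3$.
\end{ex}

\subsection{The Poisson bracket}

Adjoin to every seed the frozen variables $e^{\varpi_i}$, $i\in I$, with zero columns in the exchange matrix. Exponents now lie in $\Z^m\oplus P$, and $\mu_k^T$ does not involve the second summand. In the enlarged field $\mathcal F$, consider
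\[
R=\bigoplus_{\lambda\in P_+}R_\lambda e^\lambda.
\]
We extend orders on $\Z^m$ lexicographically to $\Z^m\oplus P$, so that $v_\s(R)=\{(a,\lambda)\mid a\in v_\s(R_\lambda)\}$. Let $T=H\times H$ act with weight $(\alpha_{i_a},0)$ on $t_a$ and weight $(0,\lambda)$ on $e^\lambda$. Define a Poisson bracket by
\[
\{t_a,t_b\}=\sgn(a-b)(\alpha_{i_a},\alpha_{i_b})t_at_b,\qquad
\{t_a,e^\lambda\}=(\alpha_{i_a},\lambda)t_ae^\lambda,\qquad\{e^\lambda,e^\mu\}=0.
\]
This is the standard Poisson--Lie bracket in factorization coordinates; compare \cite{KZ}. We check directly the properties we need.

\begin{prop}\label{p:poisson}
Every seed of $U_w^-$ satisfies {\rm(C1)} and {\rm(C2)}. The algebra $R$ has fraction field $\mathcal F$ and satisfies {\rm(R1)--(R3)}.
\end{prop}

\begin{proof}
For the first assertion, it suffices by Lemma \ref{l:compatible} to treat $\s_\bi^{\rm mut}$. Proposition \ref{p:mut} gives (C2) and the existence of $\Lambda$. Let $\hX_k=t_s/t_{s^+}$, and let $\chi$ be the indicator function of $s\leq a<s^+$. The definition of the bracket and \eqref{eq:dlogt} give
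\[
\{\log\hX_k,\log t_b\}=-(\alpha_{i_s},\alpha_{i_b})\bigl(\chi(b-1)+\chi(b)\bigr)=d_k\partial_k\log t_b.
\]
Both derivations annihilate $e^\lambda$, so (C1) holds.

The claim on the fraction field and (R2) are clear. Condition (R1) follows from Theorem \ref{t:BFZ}, because $\C[U_w^-]$ is the localization of $\bigcup_\lambda R_\lambda$ at the frozen variables.

For (R3), write the bracket as $\{f,f'\}=\sum_a(\theta_af\cdot\rho_af'-\rho_af\cdot\theta_af')$. Here $\theta_a=t_a\partial/\partial t_a$, and $\rho_a$ multiplies $t^ne^\lambda$ by $(\alpha_{i_a},\lambda-\sum_{b>a}n_b\alpha_{i_b})$. Let $H_i\in\mathfrak h$ satisfy $(H_i,\cdot)=\alpha_i$. On an element $\langle\phi,yv_\lambda\rangle e^\lambda$, the operators $\theta_a$ and $\rho_a$ act by inserting $t_af_{i_a}$ and $H_{i_a}$, respectively, after the $a$-th factor of $y$.

Choose root vectors with $(e_\alpha,e_{-\alpha})=1$, and put $r=\sum_{\alpha>0}e_\alpha\wedge e_{-\alpha}$, where $x\wedge x'=x\otimes x'-x'\otimes x$. The sum $\sum_{\alpha>0,\,\alpha\neq\alpha_i}e_\alpha\otimes e_{-\alpha}$ is the canonical element of two dual $\varphi_i(SL_2)$-modules, so it is invariant. Hence $\operatorname{ad}(f_i)r=f_i\wedge H_i$ and $\operatorname{ad}(f_i)^2r=0$. As operators on $V(\lambda)\otimes V(\mu)$, this gives
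\[
r\,y_i(t)=y_i(t)\,(r-t\,f_i\wedge H_i).
\]
Let $f=\langle\phi,yv_\lambda\rangle e^\lambda$ and $f'=\langle\phi',yv_\mu\rangle e^\mu$. Moving $r$ through the factors of $y$ and using $r(v_\lambda\otimes v_\mu)=0$, we find
\[
\{f,f'\}=-\langle\phi\otimes\phi',\,r\,y(v_\lambda\otimes v_\mu)\rangle\,e^{\lambda+\mu}.
\]
The vector $v_\lambda\otimes v_\mu$ generates a copy of $V(\lambda+\mu)$, so this lies in $R_{\lambda+\mu}e^{\lambda+\mu}$.
\end{proof}

\section{Comparison with representation-theoretic polytopes}\label{s:polytopes}

By Proposition \ref{p:mut}, an order on the Laurent monomials of $\s_\bi^{\rm mut}$ is the same thing as an order on the Laurent monomials in $t_1,\dots,t_m$.

\subsection{String polytopes and toric degenerations}

\begin{proof}[Proof of Theorem B]
Let $\tilde v^{\rm low}$ be the lowest term valuation in $t_1,\dots,t_m$ for $\prec$. Negate both the exchange matrix of $\s_\bi^{\rm mut}$ and the bracket. This changes no cluster in the mutation class, and it preserves all the conditions in Proposition \ref{p:poisson}. The monomials $\hX_k$ become $t_{s^+}/t_s$, so both $\prec$ and the reverse of $<$ are adapted to the new seed. For the reverse of $<$, the value semigroup of $R$ is the polyhedral set of Theorem \ref{t:Lit}, by Theorem \ref{t:high}. Theorem \ref{t:main} (1) therefore gives
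\begin{equation}\label{eq:low}
\tilde v^{\rm low}(R_\lambda)=\Phi_\bi(\mathcal B_w(\lambda))\qquad(\lambda\in P_+).
\end{equation}

We pass to $\s_\bi$ by the triangularity argument of \cite{FO2}. By \eqref{eq:initial}, the last nonzero entry of the row $\varepsilon_s$ is $\varepsilon_{s,s^+}=1$. So $\prec$ is adapted to $\s_\bi$, and we use it to define $v_{\s_\bi}$. Setting $t_{s+1}=\dots=t_m=0$ turns the polynomial $D_{i_s}(s)$ into the monomial $E_s$, which is therefore its $\prec$-lowest term. Let $M_\bi$ be the matrix whose $s$-th row is the exponent of $E_s$. It is lower unitriangular by \eqref{eq:E}, so the map $a\mapsto aM_\bi$ preserves $\prec$. It follows that $\tilde v^{\rm low}(f)=v_{\s_\bi}(f)M_\bi$ for all $f\ne0$. Combining this with \eqref{eq:low}, we obtain
\begin{equation}\label{eq:string}
v_{\s_\bi}(R_\lambda)M_\bi=\Phi_\bi(\mathcal B_w(\lambda))\qquad(\lambda\in P_+).
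\end{equation}
Hence $\Delta(\s_\bi,\lambda)M_\bi=\Delta_\bi(\lambda)$. Moreover, $v_{\s_\bi}(R)$ is polyhedral by \eqref{eq:string} and Theorem \ref{t:Lit}. So Theorem \ref{t:main} (1) gives the same body for every adapted order.
\end{proof}

\begin{proof}[Proof of Proposition A and Theorem C]
Start from the polyhedral set $v_{\s_\bi}(R)$, and apply Theorem \ref{t:main} along sequences of mutations. For every seed $\s$, we find that $v_\s(R)$ is the set of lattice points of a rational polyhedral cone $C_\s$. This cone is independent of the adapted order, and $C_{\mu_k(\s)}=\mu_k^T(C_\s)$.

The semigroup \eqref{eq:semigroup} consists of the lattice points with $n>0$ of the rational polyhedral cone
\[
\{(n,a)\in\R_{\geq0}\times\R^m\mid(a,n\lambda)\in C_\s\}.
\]
This cone meets $n=0$ only at the origin, since $R_0=\C$. Hence $\Delta(\s,\lambda)=\{a\mid(a,\lambda)\in C_\s\}$ is a rational polytope, and Proposition A follows. The semigroup is finitely generated by Gordan's lemma. It consists of all nonzero lattice points of the cone over $\Delta(\s,\lambda)$, so $\operatorname{Proj}$ of its algebra is the normal toric variety of this polytope. Anderson's theorem completes the proof.
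\end{proof}

\begin{rem}
The proof also gives $\Delta(\s,\lambda)\cap\Z^m=v_\s(R_\lambda)$. So these lattice points are the $g$-vectors of any basis of $R_\lambda$ that consists of pointed elements with distinct $g$-vectors. Products of the elements $b_g$ provide such a basis. That the dual canonical basis is one as well is the theorem of \cite{KK,Qin}, which we neither use nor reprove.
\end{rem}

\subsection{Nakashima--Zelevinsky polytopes}

\begin{proof}[Proof of Theorem D]
Let $N_\bi$ be the matrix whose rows are the exponents, in $t_1,\dots,t_m$, of the variables of $\s_\bi^{\rm mut}$. It is unimodular by Proposition \ref{p:mut}. Since $t_s/t_{s^+}\prec1$, the reverse of $\prec$ is adapted to $\s_\bi^{\rm mut}$. By Proposition A, we may compute the body with this order. Theorem \ref{t:high} then reads
\[
v_{\s_\bi^{\rm mut}}(R_\lambda)N_\bi=\Psi_\bi(\mathcal B_w(\lambda))\qquad(\lambda\in P_+).
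\]
Hence $\Delta(\s_\bi^{\rm mut},\lambda)N_\bi=\widetilde\Delta_\bi(\lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary E]
The seeds $\s_\bi$ and $\s_{\bi'}^{\rm mut}$ are all mutation equivalent up to relabeling, by Theorem \ref{t:BFZ} and \eqref{eq:sequence}. Now combine Proposition A with Theorems B and D.
\end{proof}

\begin{rem}
The order $<$ on the monomials in $t_1,\dots,t_m$ is also adapted to $\s_\bi^{\rm mut}$. So its lowest term valuation has the Newton--Okounkov body $\widetilde\Delta_\bi(\lambda)$. Together with \eqref{eq:low}, this recovers the identifications of polytopes in \cite{FO1}.
\end{rem}

\end{document}
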